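\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\tr}{tr}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}

\begin{document}

\title{Exact spin mixing and spin memory in the quantum boomerang effect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a one-dimensional SU(2) Fermi gas kicked in a random potential. Simulations of four strongly repulsive fermions have indicated that the cloud returns to its starting point while its two spin components merge, and the merging has been read as thermalization. We prove that, in a box of any size, a balanced gas mixes completely for every particle number and every finite nonzero interaction, attractive or repulsive. White-noise disorder is included and no time average is needed. On the infinite line we prove that, at strong repulsion, time-averaged mixing occurs inside the Anderson-localized cloud. The mixing is enforced by symmetry and does not signal thermalization: two different initial spin sequences give the same averaged final state only if they are related by a global flip. In particular, a demixed gas ends in a mirror-symmetric state if and only if it is balanced.
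\end{abstract}

\maketitle

\section{Introduction}

A wavepacket kicked in an Anderson insulator drifts, turns around and, on average, ends where it started. This quantum boomerang effect (QBE) was predicted in Refs.~\cite{Prat,Tessieri} and observed with a kicked atomic gas \cite{Sajjad}. It rests on relaxation to the diagonal ensemble of localized states and on a symmetry that combines reflection with time reversal \cite{Noronha,Janarek22}. Recent extensions \cite{Dornelas,Peng} concern a single particle.

Less is known with interactions. Simulations of bosons find an incomplete return within the accessible times, except in the Tonks-Girardeau limit \cite{Janarek20,Janarek23}. The closest work to ours is that of Capuzzi, Tessieri, Akdeniz, Minguzzi and Vignolo \cite{Capuzzi}, which extends to disorder a study of spin mixing in a trap \cite{Pecci}. They launched two spin-up and two spin-down fermions from a demixed state. The total center of mass came back, and those of the two components slowly converged to it. They proposed this merging as a probe of the eigenstate thermalization hypothesis (ETH). Their evidence is numerical and of first order in the inverse coupling $1/g$, and it assumes that the wavefunction remains a product of a charge and a spin part.

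In this paper we prove the merging for the full Hamiltonian, for any even particle number $N$ and any $g\neq0$, in a box of arbitrary length (Theorem~\ref{thm:box}). We then remove the walls and show that at strong repulsion the components mix within the localized cloud (Theorem~\ref{thm:line}). Finally, we determine what is forgotten about the initial spin sequence: its global orientation in the balanced case, and nothing else (Theorem~\ref{thm:memory}).

It is known that SU(2) symmetry works against spin localization \cite{Potter,Prelovsek,Zakrzewski}. It is also standard that an isolated multiplet has no local magnetization at $S_z=0$ (see Ref.~\cite{Murthy} for such selection rules in the context of ETH). The difficulty is to prove that the multiplets are isolated and that they dephase. This is false at $g=0$ and at $g=\infty$. Nor does it follow from the classical genericity theorems \cite{Uhlenbeck}, which vary a function of all $N$ coordinates, whereas disorder is a spin-independent function of one coordinate. We adapt the strategy of Hillairet and Judge \cite{HJ}, who prove spectral simplicity by following analytic eigenvalue branches to a separable limit.

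Section~\ref{sec:model} defines the model. The mixing theorems are derived in Sec.~\ref{sec:dyn}, and Sec.~\ref{sec:therm} deals with thermalization. Section~\ref{sec:concl} collects the conclusions and limitations. Three lemmas are proved in the appendices.

\section{The model}
\label{sec:model}

We take $N\ge2$ spin-$1/2$ fermions, in units $\hbar=2m=1$, with Hamiltonian
\begin{equation}
H=\sum_{i=1}^N\left[-\partial_i^2+V(x_i)\right]+g\sum_{i<j}\delta(x_i-x_j).
\end{equation}
It is real, and it commutes with the total spin and with the global flip $\F=\prod_i\sigma_x^{(i)}$.

\subsection{The ordered sector and the initial state}

An antisymmetric wavefunction is fixed by its restriction to $\Delta=\{x_1<\dots<x_N\}$. The Hilbert space is thus $L^2(\Delta)\otimes(\mathbb C^2)^{\otimes N}$, where the $j$th spin belongs to the $j$th particle from the left. Let $\Gamma_j$ be the face $x_j=x_{j+1}$, with Lebesgue measure in its $N-1$ free coordinates. Let $\Pi_j=(1-P_{j,j+1})/2$ be the singlet projector, where $P_{ij}$ exchanges two spins. The quadratic form of $H$ is
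\begin{equation}
q_g[\Psi]=\T[\Psi]+\int V\rho\,dx+gD[\Psi],\qquad
\T[\Psi]=\int_\Delta|\nabla\Psi|^2,\qquad
D[\Psi]=\frac12\sum_j\int_{\Gamma_j}|\Psi|^2 ,
\end{equation}
with $\rho=\rho_\uparrow+\rho_\downarrow$ the density. Its domain consists of the $H^1$ functions that vanish at the walls, if there are any, and obey $\Pi_j\Psi=\Psi$ on $\Gamma_j$. This representation is exact at every $g$.

For a spin sequence $w\in\{\uparrow,\downarrow\}^N$ and a normalized charge state $\Phi\in L^2(\Delta)$ we write
\begin{equation}
\Psi_w=\Phi\otimes|w\rangle .
\end{equation}
The \emph{demixed} sequence is $\uparrow\cdots\uparrow\downarrow\cdots\downarrow$, with $N_\uparrow,N_\downarrow\ge1$. We call the protocol \emph{symmetric} if the law of $V$ is invariant under $x\to-x$ and
\begin{equation}
\Phi=e^{ik_0\sum_ix_i}\,\Phi_0,\qquad \Phi_0\ \text{real},\qquad
\Phi_0(-x_N,\dots,-x_1)=\pm\Phi_0(x_1,\dots,x_N).
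\end{equation}
The initial state of Ref.~\cite{Capuzzi} has this form, with $\Phi_0$ a Slater determinant of harmonic-trap orbitals.

\subsection{The disorder}

We use random series
\begin{equation}
V=\sum_n\xi_nv_n
\label{eq:series}
\end{equation}
that converge almost surely (a.s.) in a real Banach space $X$. The $\xi_n$ are independent and have probability densities, and the $v_n$ span a dense subspace of $X$. An overline denotes the disorder average. We consider two settings.

\emph{Box.} The particles live in $\Lambda=(-L/2,L/2)$ and $X=H^{-1}(\Lambda)$. Sine modes with identically distributed centered Gaussian coefficients give white noise, $\overline{V(x)V(x')}=\gamma\delta(x-x')$, of any strength. Both $\int V\rho$ and $D$ are infinitesimally form-bounded by $\T$. Hence $H$ has compact resolvent and depends analytically on $V\in X$ \cite{Kato}.

\emph{Line.} The potential is a.s.\ bounded on $\mathbb R$. Its restriction to $[0,1]$ is independent of the rest and has the form (\ref{eq:series}) with $X=C[0,1]$. It is a.s.\ \emph{rough}, by which we mean real analytic on no subinterval of $[0,1]$. Roughness is automatic if the $v_n$ are the Faber-Schauder tent functions. We also assume that $h=-\partial_x^2+V$ a.s.\ has a complete set of eigenfunctions. This is ordinary one-body Anderson localization; see Refs.~\cite{DSS,Bucaj} for potentials built from independent cells.

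\begin{lemma}
\label{lem:null}
Let $f$ be real analytic and nonconstant on an open ball $B\subset X$, and let $\mathcal N\subset\mathbb R$ have zero Lebesgue measure. For the series (\ref{eq:series}), the event $\{V\in B,\ f(V)\in\mathcal N\}$ has probability zero.
\end{lemma}

\begin{proof}
Write $\partial_n$ for the derivative along $v_n$. With the other coefficients fixed, the conditions $f\in\mathcal N$ and $\partial_nf\ne0$ confine $\xi_n$ to a null set, so they define an event of probability zero. The same holds for $\{f_1=0,\ \partial_nf_1\neq0\}$, where $f_1$ is any iterated derivative of $f$. By analyticity and density, at each point of $B$ some $\partial_{n_1}\cdots\partial_{n_k}f$ with $k\ge1$ is nonzero. Taking $k$ minimal shows that these countably many events cover the event in the statement.
\end{proof}

\section{The boomerang dynamics}
\label{sec:dyn}

We follow the centers of mass
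\begin{equation}
\bar x(t)=\frac1N\int x\,\bar\rho(x,t)\,dx,\qquad
\bar x_{\uparrow,\downarrow}(t)=\frac1{N_{\uparrow,\downarrow}}\int x\,\bar\rho_{\uparrow,\downarrow}(x,t)\,dx .
\end{equation}
In the box, with $P_E$ the eigenprojections of $H$, the averaged diagonal ensemble of an initial state $\Psi$ is
\begin{equation}
\varrho_\infty[\Psi]=\overline{\sum_EP_E\proj{\Psi}P_E}.
\end{equation}

\subsection{Spin mixing at arbitrary interaction strength}

\begin{theorem}
\label{thm:box}
Consider the box, with any $L$, $N$ and real $g\ne0$. Let $\Psi$ be a normalized state, independent of $V$, with definite $N_\uparrow$ and $N_\downarrow$.
\begin{enumerate}
\item[(i)] As $t\to\infty$, $\overline{\proj{\Psi(t)}}\to\varrho_\infty[\Psi]$ in trace norm.
\item[(ii)] $\varrho_\infty[\Psi^*]=\varrho_\infty[\Psi]$. Thus a kicked real wavepacket forgets the sign of $k_0$, wherever it is launched.
\item[(iii)] If $N_\uparrow=N_\downarrow$, then $\F\varrho_\infty\F=\varrho_\infty$. Hence $\int|\bar\rho_\uparrow-\bar\rho_\downarrow|\,dx\to0$, and each component has the same final center of mass and width as the whole cloud.
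\item[(iv)] For the balanced demixed sequence in a symmetric protocol, $\bar x(t)$, $\bar x_\uparrow(t)$ and $\bar x_\downarrow(t)$ all tend to $\bar x(0)=0$.
\end{enumerate}
\end{theorem}

In case (iv) one has $\bar x_\uparrow(0)<0<\bar x_\downarrow(0)$. The charge therefore returns exactly and neither spin component does.

The proof needs information on the spectrum. Call a level of $H(V_0)$ \emph{stable} if it does not split for any $V$ in some neighborhood of $V_0$. Its energy and its projection are then analytic in $V$ there.

\begin{proposition}
\label{prop}
In the box, let $g\neq0$. (a) Almost surely all levels are stable. (b) A stable level is a single SU(2) multiplet. (c) If two distinct levels are stable on a ball, their difference is not constant on it.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:box}]
Project $\Psi$ onto the lowest $r$ levels. The resulting trace-norm error is at most $2\overline{\|(1-P_{\le r})\Psi\|}$ at all times, and it vanishes as $r\to\infty$. By (a) and the separability of $X$, the probability space splits, up to a null set, into countably many events, on each of which $V$ lies in a ball where these $r$ levels are stable. On one such event $\mathcal A$, an off-diagonal term is
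\begin{equation}
\overline{1_{\mathcal A}\,e^{-it(E-E')}\,P_E\proj{\Psi}P_{E'}} .
\end{equation}
Approximate the operator factor, in mean trace norm, by a random operator taking finitely many values. This leaves scalar averages of $e^{-it(E-E')}$ over subevents of $\mathcal A$. By (c) and Lemma~\ref{lem:null}, $E-E'$ has a density on each of them, so the averages tend to zero by the Riemann-Lebesgue lemma. Dominated convergence gives (i).

By (b), each level contains at most one state $u_E$ with the given $S_z$, and $\varrho_\infty=\overline{\sum_E|\langle u_E|\Psi\rangle|^2\proj{u_E}}$. We can take $u_E$ real, which gives (ii). If $S_z=0$, then $\F u_E=\pm u_E$, which gives (iii).

In a symmetric protocol the reflection $\mathcal R$ maps $\Phi\otimes|w\rangle$ to $\pm\Phi^*\otimes|w^R\rangle$, where $w^R$ is $w$ read backwards. By the invariance of the law of $V$ and by (ii),
\begin{equation}
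\mathcal R\,\varrho_\infty[\Psi_w]\,\mathcal R=\varrho_\infty[\Psi_{w^R}].
\label{eq:mirror}
\end{equation}
For the balanced demixed sequence $\Psi_{w^R}=\F\Psi_w$. By (iii) the final state is then mirror symmetric, which proves (iv).
\end{proof}

\subsection{Role of the interactions}

We now prove Proposition~\ref{prop}. A degeneracy that survives every small change of $V$ can be continued analytically to a very narrow trap. There any fixed $g$ acts as a weak perturbation, and a suitable trap has no degeneracy at first order.

Let $M_0=0$ for even $N$ and $M_0=1/2$ for odd $N$. Every multiplet has exactly one state with $S_z=M_0$. The following lemma is proved in Appendix~\ref{app:trap}.

\begin{lemma}
\label{lem:trap}
There is a real analytic $W$ on $\mathbb R$, with $W(y)-y^2$ bounded, such that $D$ has simple eigenvalues when restricted to any eigenspace of $H_W=\sum_i[-\partial_i^2+W(y_i)]$ in the sector $S_z=M_0$.
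\end{lemma}

\emph{Stability.} Take a ball $B$ and a bounded interval $I$ whose endpoints are not eigenvalues for any $V\in B$. The power sums $p_k=\tr[H^k1_I(H)]$ are analytic on $B$. The number of distinct levels in $I$ is the rank of the Hankel matrix $(p_{k+l})$. By Lemma~\ref{lem:null} applied to its minors, this rank a.s.\ takes its maximal value on $B$, and at such a point no level in $I$ can split. Countably many sets $B\times I$ cover all pairs of a potential and one of its eigenvalues. This proves (a).

\emph{Squeezing the gas.} Suppose that (b) or (c) fails. Then, on some ball, two orthogonal eigenstates with $S_z=M_0$ belong to stable levels whose difference is a constant $c$, possibly zero. Choose a polynomial $U$ in this ball and set
\begin{equation}
V_s(x)=s^{-2}W(x/s)+U_0(x),\qquad U_0=U-W,\qquad s>0,
\end{equation}
so that $V_1=U$. A self-adjoint analytic one-parameter family with compact resolvent has an orthonormal eigenbasis, with corresponding eigenvalues, that is analytic on the whole parameter interval (Ref.~\cite{Kato}, Theorem VII.3.9). Two of these branches obey
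\begin{equation}
E_1(s)-E_2(s)=c
\label{eq:const}
\end{equation}
near $s=1$, and therefore for all $s>0$.

In the variables $y_i=x_i/s$, the number $\epsilon=s^2E$ is an eigenvalue of the form
\begin{equation}
\tilde\T+\int W\tilde\rho\,dy+sg\tilde D+s^2\int U_0(sy)\tilde\rho\,dy
\label{eq:scaled}
\end{equation}
in the box $\Lambda/s$, where $\tilde\T=s^2\T$ and $\tilde D=sD$. Below, $C$ and $C'$ denote constants independent of $s\in(0,1]$. The form bound on $D$ gives
\begin{equation}
1+\tilde\T+\tilde D+\int y^2\tilde\rho\,dy\le C'(\epsilon+C).
\label{eq:apriori}
\end{equation}

\emph{The rescaled branches stay bounded.} This needs proof, because a branch may cross infinitely many others as $s\to0$. Let $\Psi$ be a normalized eigenfunction with energy $E$, extended by zero outside the box. For $\theta\ge1$, the function $\Psi_\theta(x)=\theta^{N/2}\Psi(\theta x)$ lies in the form domain. The eigenvalue equation and the semiboundedness of $H$ give
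\begin{equation}
q_g[\Psi_\theta]-E=q_g[\Psi_\theta-\Psi]-E\|\Psi_\theta-\Psi\|^2\ge-O\big((\theta-1)^2\big).
\end{equation}
The left side equals $\theta^2\T+\theta gD+\int V_s(x/\theta)\rho\,dx-E$. Its derivative at $\theta=1$ is therefore nonnegative:
\begin{equation}
2\T+gD-\int xV_s'\rho\,dx\ge0 .
\end{equation}
Since $s\partial_sV_s=-(2+x\partial_x)(V_s-U_0)$, the Hellmann-Feynman theorem yields
\begin{equation}
s\frac{dE}{ds}+2E=\Big(2\T+gD-\int xV_s'\rho\,dx\Big)+gD+\int(2U_0+xU_0')\rho\,dx\ge gD-C .
\end{equation}
With Eq.~(\ref{eq:apriori}), and after enlarging $C'$, we get $d\epsilon/ds\ge g\tilde D-Cs\ge-C'(\epsilon+C)$. Thus $(\epsilon+C)e^{C's}$ is nondecreasing, and $\epsilon$ stays bounded as $s\to0$.

\emph{The limit.} By Eq.~(\ref{eq:apriori}), the rescaled eigenfunctions $\tilde\Psi_{1,s}$ and $\tilde\Psi_{2,s}$ are bounded in the form domain of $H_W$, which is compactly embedded in $L^2$. Along a sequence $s\to0$ they converge, weakly in the former and strongly in the latter, to orthonormal functions $\Theta_1$ and $\Theta_2$. We may assume that $\epsilon_1$ and $\epsilon_2$ converge too, and by Eq.~(\ref{eq:const}) they have the same limit $\epsilon_*$. Testing Eq.~(\ref{eq:scaled}) against compactly supported functions gives $H_W\Theta_i=\epsilon_*\Theta_i$.

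Let $\Theta$ be any eigenfunction of $H_W$ with energy $\epsilon_*$. It decays exponentially, so cutting it off inside $\Lambda/s$ changes it by $O(s^2)$ in form norm. Using the cut-off function as a test function, we find
\begin{equation}
(\epsilon_i-\epsilon_*)\langle\Theta|\tilde\Psi_{i,s}\rangle=sg\,D(\Theta,\tilde\Psi_{i,s})+O(s^2).
\label{eq:first}
\end{equation}
The choice $\Theta=\Theta_i$ shows that $(\epsilon_i-\epsilon_*)/(sg)$ has a limit $\mu_i$; here we use $g\ne0$. Since $\epsilon_1-\epsilon_2=cs^2$, we have $\mu_1=\mu_2$. Equation~(\ref{eq:first}) then gives $D(\Theta,\Theta_i)=\mu_1\langle\Theta|\Theta_i\rangle$ for all $\Theta$ in the eigenspace and $i=1,2$. So $D$ has a double eigenvalue there, contrary to Lemma~\ref{lem:trap}. This proves (b) and (c). \qed

\subsection{Spin mixing in the localized cloud}

Theorem~\ref{thm:box} takes $t\to\infty$ at fixed $L$, so it does not tell whether the walls are needed for mixing. We now show that they are not, in the strongly repulsive regime of Ref.~\cite{Capuzzi}.

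On the line, let $\phi_a$ be the real normalized eigenfunctions of $h$ and $e_a$ their energies, which are simple. Each set $\alpha$ of $N$ orbitals gives a Slater determinant $\Phi_\alpha$, normalized on $\Delta$, with energy $E_\alpha=\sum_{a\in\alpha}e_a$. As in the strong-coupling theory of trapped gases \cite{Volosniev,Deuretzbacher,YangPu}, we attach to it a spin chain,
\begin{equation}
C_\alpha=\sum_{j=1}^{N-1}J_j^\alpha\,\Pi_j,\qquad
J_j^\alpha=\int_{\Gamma_j}\big[(\partial_{j+1}-\partial_j)\Phi_\alpha\big]^2 .
\end{equation}
Any state can be written as $\Psi=\sum_\alpha\Phi_\alpha\otimes\chi_\alpha$. We denote its time average by $\varrho_T=T^{-1}\int_0^T\proj{\Psi(t)}\,dt$.

\begin{theorem}
\label{thm:line}
On the line, the following holds a.s.\ for every normalized $\Psi$ with $N_\uparrow=N_\downarrow$.
\begin{enumerate}
\item[(i)] $\|\varrho_T-\F\varrho_T\F\|_1\to0$ whenever $g\to+\infty$ and $T/g\to\infty$, however fast $T$ grows.
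\item[(ii)] Let $\omega_\alpha$ be the diagonal part of $\proj{\chi_\alpha}$ in the eigenbasis of $C_\alpha$, and let $\varrho_*=\sum_\alpha\proj{\Phi_\alpha}\otimes\omega_\alpha$. Then
\[
\lim_{\tau\to\infty}\limsup_{g\to+\infty}\|\varrho_{\tau g}-\varrho_*\|_1=0,
\]
and the spin densities of $\varrho_*$ are
\begin{equation}
\rho_\uparrow(x)=\rho_\downarrow(x)=\frac12\sum_\alpha\|\chi_\alpha\|^2\sum_{a\in\alpha}\phi_a(x)^2 .
\label{eq:profile}
\end{equation}
\end{enumerate}
\end{theorem}

For $\Psi=\Psi_w$, the profile (\ref{eq:profile}) is half the Anderson-localized density of free spinless fermions started in $\Phi$. The theorem holds in single realizations, and hence also on average. No localization of the interacting system is assumed. The proof uses two lemmas, established in Appendices~\ref{app:J} and \ref{app:strong}.

\begin{lemma}
\label{lem:J}
On the line, with $N$ even, a.s.\ all the $E_\alpha$ are distinct and every $C_\alpha$ has simple spectrum in the sector $S_z=0$.
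\end{lemma}

\begin{lemma}
\label{lem:strong}
Suppose that the $E_\alpha$ are distinct and that $C_\alpha\chi=\mu\chi$. For every $\varepsilon>0$, the spectral weight of $\Phi_\alpha\otimes\chi$ at distance larger than $\varepsilon/g$ from $E_\alpha-2\mu/g$ tends to zero as $g\to+\infty$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:line}]
Expand $\Psi=\sum_mc_m\Psi_m$, where the $\Psi_m=\Phi_\alpha\otimes\chi$ run over the normalized eigenvectors $\chi$ of the $C_\alpha$ with $S_z=0$. By Lemma~\ref{lem:J}, $\F\Psi_m=\pm\Psi_m$. Truncating the sum causes an error that is small uniformly in $t$ and $g$, so we may assume it finite. By Lemmas~\ref{lem:J} and \ref{lem:strong}, up to errors $o(1)$ in norm, different $\Psi_m$ have spectral supports in bounded intervals separated by at least $d=c/g$, for some $c>0$.

If $u$ and $v$ have such supports and norm at most one, with $u$ above $v$, then $Z=\int_0^\infty e^{-sH}|u\rangle\langle v|e^{sH}ds$ satisfies $[H,Z]=|u\rangle\langle v|$ and $\|Z\|_1\le1/d$. The evolved operator $|u(t)\rangle\langle v(t)|$ is thus a total time derivative, and its average has trace norm at most $2/(dT)$. Hence
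\begin{equation}
\varrho_T=\sum_m\frac{|c_m|^2}{T}\int_0^T\proj{\Psi_m(t)}\,dt+O(g/T)+o(1).
\end{equation}
Every term of the sum commutes with $\F$, which proves (i). For $t\le\tau g$, Lemma~\ref{lem:strong} shows that $\Psi_m(t)$ equals $\Psi_m$ up to a phase and an error $\varepsilon\tau+o(1)$, with $\varepsilon$ arbitrary. This proves the convergence in (ii). Equation~(\ref{eq:profile}) follows because $\varrho_*$ commutes with $\F$.
\end{proof}

\section{The question of thermalization}
\label{sec:therm}

Theorem~\ref{thm:box} confirms the relaxation to a diagonal ensemble reported in Ref.~\cite{Capuzzi}. It also shows that the eventual merging of the centers of mass cannot test ETH \cite{Rigol}. The merging occurs in every balanced gas, even for two particles in arbitrarily strong disorder. The next theorem identifies how much of the initial spin sequence is lost.

\begin{theorem}
\label{thm:memory}
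Consider the box, with any $g\ne0$ and any normalized $\Phi$. For two sequences $w\ne w'$, one has $\varrho_\infty[\Psi_w]=\varrho_\infty[\Psi_{w'}]$ if and only if $w$ is balanced and $w'$ is its global flip.
\end{theorem}

\begin{proof}
Sufficiency is Theorem~\ref{thm:box}(iii). For necessity, put $O=\proj{\Psi_w}-\proj{\Psi_{w'}}$. Then
\begin{equation}
\tr\big[O\,(\varrho_\infty[\Psi_w]-\varrho_\infty[\Psi_{w'}])\big]=\overline{\sum_E\tr\big[(P_EOP_E)^2\big]} .
\end{equation}
If the final states agree, then a.s.\ all $P_EOP_E$ vanish, and so
\begin{equation}
\langle\Psi_w|e^{-\beta H}|\Psi_w\rangle=\langle\Psi_{w'}|e^{-\beta H}|\Psi_{w'}\rangle\qquad(\beta>0).
\label{eq:iso}
\end{equation}
Both sides are analytic in $V$. By Lemma~\ref{lem:null}, Eq.~(\ref{eq:iso}) holds for \emph{every} $V\in X$.

Fix a bond $j$. Cut $\Lambda$ at points $a_1<\dots<a_{N-2}$ into $N-1$ cells $I_i$. Let $\Omega\subset\Delta$ be the region where particles $j$ and $j+1$ share a cell and every other particle has a cell of its own. The regions obtained from rational cuts cover $\Delta$, so we can choose the cuts such that the restriction $\Phi_\Omega$ is nonzero. Take
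\[
V=\lambda\sum_i\delta(x-a_i)+\sum_i\eta_i1_{I_i},\qquad\lambda\to+\infty .
\]
By monotone convergence of forms \cite{Simon}, Eq.~(\ref{eq:iso}) persists with hard walls at the cuts. The cell occupations $n_i$ are then conserved, and each occupation sector carries a factor $e^{-\beta\sum_i\eta_in_i}$. Since the $\eta_i$ are arbitrary, the identity holds in each sector separately.

In $\Omega$, with $\eta_i=0$, the Hamiltonian is $H_{\rm s}\otimes\Pi_j+H_{\rm t}\otimes(1-\Pi_j)$. Here $H_{\rm s}$ and $H_{\rm t}$ are the Laplacians with, respectively, the Robin condition of the contact interaction and the Dirichlet condition on $\Gamma_j$. The weight $\langle w|\Pi_j|w\rangle$ is $1/2$ if $w_j\ne w_{j+1}$ and zero otherwise. Suppose that exactly one of $w,w'$ has a domain wall at $j$. Then $\Phi_\Omega$ has the same spectral measure for $H_{\rm s}$ and $H_{\rm t}$.

The form of $H_{\rm t}$ is a restriction of that of $H_{\rm s}$, so $(H_{\rm s}+z)^{-1}-(H_{\rm t}+z)^{-1}\ge0$ for large $z$. This operator has zero expectation in $\Phi_\Omega$ and therefore annihilates it. Continuing in $z$ and taking a nonzero residue, we obtain a common eigenfunction of $H_{\rm s}$ and $H_{\rm t}$. It satisfies both boundary conditions, so its extension by zero across $\Gamma_j$ solves the Helmholtz equation in the product of the cells. Such a solution is real analytic and hence vanishes identically, a contradiction.

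Thus $w$ and $w'$ have the same domain walls, and $w'$ is the flip of $w$. Conservation of $S_z$ forces $w$ to be balanced.
\end{proof}

Together with Eq.~(\ref{eq:mirror}), this gives a sharp criterion: \emph{in a symmetric protocol, a demixed gas reaches a mirror-symmetric averaged state if and only if $N_\uparrow=N_\downarrow$.} The state of an imbalanced gas records forever on which side the minority started.

At strong repulsion the memory can be quantified. Take the balanced demixed sequence in Theorem~\ref{thm:line}, and let $\hat\omega_\alpha=\omega_\alpha/\tr\omega_\alpha$ be the spin state of a populated determinant. Taking the diagonal part preserves the mean of $C_\alpha$, so
\begin{equation}
\sum_jJ_j^\alpha\,\tr(\hat\omega_\alpha\Pi_j)=\tfrac12J^\alpha_{N/2}.
\end{equation}
The uniform mixture of all balanced sequences would instead give $\frac{N}{4(N-1)}\sum_jJ_j^\alpha$. For comparable couplings this is larger by a factor of order $N$. Neighboring particles in a large cloud then remain mostly in triplet states, although the two spin densities coincide.

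\section{Concluding remarks}
\label{sec:concl}

The spin-charge separation found numerically for four fermions near $g=\infty$ is an exact long-time property of a balanced gas in a disordered box, for every $N$ and every $g\ne0$. At strong repulsion the mixing also occurs without walls, and each component acquires the localized profile of free fermions. The interaction separates the spin multiplets, and symmetry then erases the magnetization. The final state still determines the initial sequence up to a global flip.

Several questions remain open. Theorem~\ref{thm:box} gives no relaxation rate and no bound on the width of the cloud that is uniform in $L$. It therefore does not decide many-body localization, and it is compatible with an incomplete return at intermediate times, as seen for bosons \cite{Janarek23}. Theorem~\ref{thm:line} needs a time average and $g\to\infty$, and it controls the densities in $L^1$ but not their moments. Theorem~\ref{thm:memory} concerns the many-body state and does not give the final separation of the centers of mass of an imbalanced gas. Finally, our proofs require a random potential and do not cover the deterministic pseudorandom one also used in Ref.~\cite{Capuzzi}.

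\appendix

\section{A trap without resonances}
\label{app:trap}

We prove Lemma~\ref{lem:trap}. Write $W=y^2+W_1$ with $W_1\in C_0(\mathbb R)$. In this appendix $e_a$ and $\phi_a$ are the levels and real normalized orbitals of $h_W=-\partial_y^2+W$, and $K_{ab}=\int\phi_a^2\phi_b^2$. The levels are simple, so $e_a$ and $K_{ab}$ are analytic in $W_1$. We claim that, for each $n$, the range of $(e_a)_{a\le n}$ contains an open set, and so does the range of $(K_{ab})_{a<b\le n}$.

Start from a $W\ge0$ that vanishes on $[-1,1]$. There $\phi_a=B_ae^{ik_ay}+{\rm c.c.}$, with $B_a\ne0$ and $k_a=\sqrt{e_a}>0$. The $\phi_a^2$ are linearly independent on $[0,1]$, and $\delta e_a=\int\delta W\phi_a^2$. Small perturbations supported in $[0,1]$ thus move $(e_a)$ over an open set. We use them to make the sums $k_a+k_b$, $a<b\le n$, pairwise distinct, while $W$ still vanishes on $[-1,0]$.

Suppose that a nontrivial combination $\sum_{a<b}c_{ab}K_{ab}$ has zero differential at this $W$. Put $c_{ba}=c_{ab}$, $c_{aa}=0$ and $f_a=\sum_bc_{ab}\phi_b^2$. By first-order perturbation theory the differential is $-2\int\delta W\sum_a\phi_a\psi_a$, where $\psi_a\perp\phi_a$ solves
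\begin{equation}
(h_W-e_a)\psi_a=\big(f_a-\langle\phi_a|f_a|\phi_a\rangle\big)\phi_a .
\end{equation}
On $[-1,0]$, the function $\sum_a\phi_a\psi_a$ is a sum of plane waves with polynomial coefficients. Its highest wavenumber is $2(k_a+k_b)$, for the unique pair that maximizes $k_a+k_b$ among those with $c_{ab}\neq0$. The corresponding coefficient is
\begin{equation}
c_{ab}B_a^2B_b^2\left[\frac1{4k_b(k_a+k_b)}+\frac1{4k_a(k_a+k_b)}\right]=\frac{c_{ab}B_a^2B_b^2}{4k_ak_b}\ne0 .
\end{equation}
This is a contradiction. The $K_{ab}$ therefore have independent differentials, and the claim follows.

Consequently no nonzero polynomial in the $e_a$, or in the $K_{ab}$ with $a<b$, vanishes identically in $W_1$. The elements of $C_0(\mathbb R)$ with a bounded holomorphic extension to $|{\rm Im}\,y|<1$ form a Banach space that is dense in $C_0(\mathbb R)$. In that space each such polynomial has a closed, nowhere dense zero set. By Baire's theorem there is an analytic $W_1$ at which none of these polynomials with integer coefficients vanishes.

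For this $W$ the $e_a$ are rationally independent, so each eigenspace of $H_W$ has fixed orbital occupations. Label the singly occupied orbitals $1,\dots,m$. On their spins,
\begin{equation}
D={\rm const}-\sum_{a<b}K_{ab}P_{ab}.
\end{equation}
The discriminant of this matrix in the sector $S_z=M_0$ is a polynomial in the $K_{ab}$ with integer coefficients. It remains to show that it is not the zero polynomial. Set $K_{ab}=\kappa_b$ and use the Jucys-Murphy operators $\sum_{a<b}P_{ab}=\mathbf S_b^2-\mathbf S_{b-1}^2+{\rm const}$, where the sum is over $a$ and $\mathbf S_b$ is the total spin of the first $b$ orbitals. They commute, and their joint eigenvalues determine $(S_1,\dots,S_m)$, which labels a basis at fixed $S_z$. For generic $\kappa_b$ the spectrum is therefore simple. \qed

\section{Exchange couplings of localized orbitals}
\label{app:J}

We prove Lemma~\ref{lem:J}. The eigenvalues of $h$ may be dense, so analytic perturbation theory is not available. Instead we fix the energies and vary the potential.

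Condition on $V$ outside $[0,1]$. Let $\mathcal E$ be the set of energies at which $hu=eu$ has a square-integrable solution on $(-\infty,0)$ and one on $(1,\infty)$. Let $\theta_-(e)$ and $\theta_+(e)$ be the polar angles of their Cauchy data $(u,u')$ at $0$ and at $1$. An energy $e\in\mathcal E$ is an eigenvalue exactly when the transfer matrix across $[0,1]$ maps the first direction to the second. This is an analytic equation $M(V,e,\theta_-,\theta_+)=0$. At a solution, the variation of $M$ with $V$ is a nonzero multiple of $\int_0^1\delta V\phi^2$. For distinct energies $\mathbf e=(e_1,\dots,e_n)$ in $\mathcal E$, let $\mathcal M_{\mathbf e}$ be the set of potentials having all of them as eigenvalues.

\subsection{Reduction to a flat potential}

We use a differentiation argument familiar from control theory \cite{Bonnard}. Let $V$ be rough, and let $z(x)$ solve $z'=Y_0(z)+VY_1(z)$ on $[0,1]$, with polynomial vector fields $Y_0$ and $Y_1$. We claim that \emph{a polynomial $\sigma$ that vanishes along $z$ also vanishes along the solution of $z'=Y_0(z)$ with the same initial value.}

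Differentiating gives $Y_0\sigma+VY_1\sigma=0$. If $Y_1\sigma\ne0$ at some point, then nearby $V$ is a rational function of $z$, and $z$ solves an autonomous analytic equation. This would make $V$ analytic there. Hence $Y_1\sigma=Y_0\sigma=0$ along $z$. By iteration all $Y_0^k\sigma$ vanish at $z(0)$. These are the derivatives of $\sigma$ along the flat solution, which is analytic, and the claim follows.

Now let $V\in\mathcal M_{\mathbf e}$ be rough. Shift the origin of energy so that $e_a=k_a^2$ with $0<k_1<\dots<k_n$. A relation $\sum_a\beta_a\phi_a^2=0$ on $[0,1]$ would also hold for nonzero sinusoids of wavenumbers $k_a$, which forces all $\beta_a=0$. Thus the $n$ matching conditions are independent, and $\mathcal M_{\mathbf e}$ is an analytic manifold near $V$.

\subsection{Independence of the couplings}

Take $n=N$ and drop the label $\alpha$. We show that $J_1,\dots,J_{N-1}$ have independent differentials on $\mathcal M_{\mathbf e}$ at every rough $V$.

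Multiplying the Schr\"odinger equation of the determinant $\Phi_\alpha$ by $\partial_j\Phi_\alpha$ and integrating over $\Delta$ gives the force balance
\begin{equation}
J_j-J_{j-1}=2\int V\rho_j'\,dx,\qquad J_0=0,
\end{equation}
where $\rho_j$ is the probability density of the $j$th particle. If $N_x$ is the number of particles to the left of $x$, it follows that
\begin{equation}
\sum_jc_jJ_j=2\int VG''dx,\qquad G(x)=\Big\langle\sum_jc_j\min(N_x,j)\Big\rangle .
\label{eq:G}
\end{equation}
For $(c_j)\ne0$, the function being averaged is not linear in $N_x$, since its second difference at $j$ is $-c_j$. For a Slater determinant, $\langle\binom{N_x}{r}\rangle$ is the sum $m_r(A)$ of the principal $r\times r$ minors of $A_{ab}(x)=\int_{-\infty}^x\phi_a\phi_b$. Hence
\begin{equation}
G=\sum_{r=1}^{R}b_r\,m_r(A),\qquad 2\le R\le N,\qquad b_R\ne0 .
\end{equation}
The vector $y=(\phi,\phi',A)$ obeys a polynomial system $y'=X_0(y)+VX_1(y)$, and $G''=\ell(y)$ is a polynomial that does not involve $V$.

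Outside $[0,1]$, each $\phi_a$ is a multiple of a fixed function on either side. Let $\lambda_a$ be its amplitude on the left. The contributions of $x<0$ and $x>1$ to Eq.~(\ref{eq:G}) are polynomials in $\lambda$ and in $y(1)$, respectively. In particular, the $J_j$ are analytic on $\mathcal M_{\mathbf e}$. Regard $V|_{[0,1]}$ and $\lambda$ as free variables. The matching and normalization conditions are $2N$ constraints on $y(1)$. They are independent, because the matching conditions are, and rescaling $\lambda_a$ changes only the norm of $\phi_a$.

Suppose that the combination (\ref{eq:G}) has zero differential on $\mathcal M_{\mathbf e}$. By the Lagrange multiplier rule there is a smooth function $\mathcal B$ such that $\int_0^1V\ell\,dx+\mathcal B(y(1))$ is stationary under all $\delta V$ at fixed $\lambda$. Define the adjoint variable $p$ by
\begin{equation}
p'=-\nabla_y\big[p\cdot(X_0+VX_1)+V\ell\big],\qquad p(1)=\nabla\mathcal B .
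\end{equation}
Then $(p\cdot\delta y)'=\delta V\,p\cdot X_1-V\nabla\ell\cdot\delta y$ and $\delta y(0)=0$. The variation is therefore $\int_0^1\delta V(\ell+p\cdot X_1)\,dx$, and
\begin{equation}
\ell(y)+\sum_ap_a\phi_a=0\quad\text{on }[0,1],
\label{eq:switch}
\end{equation}
where $p_a$ is the component of $p$ conjugate to $\phi_a'$.

By the previous subsection, applied to $z=(y,p)$, Eq.~(\ref{eq:switch}) also holds along the flat solution. There $\phi_a=B_ae^{ik_ax}+{\rm c.c.}$ with $B_a\ne0$. The components of $p$ conjugate to $A$ are constant, and $p_a''+k_a^2p_a$ is a linear combination of the $\phi_b$. So $\sum_ap_a\phi_a$ contains no wavenumber above $2k_N$. On the other hand, let $\mathcal S$ index the $R$ largest $k_a$. Then $G$ contains the wavenumber $2\sum_{a\in\mathcal S}k_a>2k_N$, with coefficient
\begin{equation}
b_R\,i^{-R}\Big(\prod_{a\in\mathcal S}B_a^2\Big)\det\Big[\frac1{k_a+k_b}\Big]_{a,b\in\mathcal S}.
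\end{equation}
This Cauchy determinant is nonzero. Since $\ell=G''$, Eq.~(\ref{eq:switch}) cannot hold, and the differentials are independent.

\subsection{Absence of degeneracies}

The discriminant $Q(J)$ of $\sum_jJ_j\Pi_j$ at $S_z=0$ is a nonzero polynomial. To see this, take $J_1\gg J_2\gg\cdots$ and argue by induction. Suppose that each level of the first $m$ spins is a single multiplet, as close as we wish to one with definite partial spins $(S_1,\dots,S_m)$. Attach spin $m+1$ weakly. A level with $S_m=0$ gives one doublet. A level with $S_m>0$ gives two multiplets of spin $S_m\pm1/2$, whose first-order splitting is proportional to $\langle\mathbf s_m\cdot\mathbf S_m\rangle$, with $\mathbf s_m$ the $m$th spin. This mean is close to $(S_m+1)/2$ or to $-S_m/2$, so it is nonzero and the induction continues.

It remains to exclude two events. The first is that $V\in\mathcal M_{\mathbf e}$ for some $\mathbf e$ obeying a relation $\sum_{a\le n}\pm e_a=0$ with $n\le2N$. The second is that $V\in\mathcal M_{\mathbf e}$ for some $\mathbf e$ with $n=N$ and $Q(J)=0$. Call the pair $(V,\mathbf e)$ \emph{bad} if $V$ is rough and the pair realizes the event under consideration.

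For half-line solutions $u_e$ with unit Cauchy data, Green's identity gives
\[
\big|\sin[\theta_\pm(e)-\theta_\pm(e')]\big|\le|e-e'|\,\|u_e\|\,\|u_{e'}\| .
\]
So $\mathcal E$ is a countable union of Borel sets on which $\theta_\pm$ are Lipschitz, and we may restrict each $e_a$ to one of them. At a bad pair the matching conditions are independent. Since the $v_n$ span a dense subspace, the implicit function theorem solves these conditions locally for some $n$ of the coefficients in Eq.~(\ref{eq:series}):
\[
\xi'=\Xi(\eta,\mathbf e),
\]
where $\eta$ is the sum of the remaining terms. The map $\Xi$ is Lipschitz in $\mathbf e$, and analytic in $\eta$ on a ball in the closed span of the remaining $v_n$. Countably many such charts cover all bad pairs.

Fix a chart. For almost every $\mathbf e$, the bad $\eta$ have probability zero. For the first event this is because $\mathbf e$ must lie on a hyperplane. For the second, if some $\eta$ is bad, then by the previous subsection $J$ ranges over an open set. So $Q(J)$ is a nonconstant analytic function of $\eta$, and Lemma~\ref{lem:null} applies. By Fubini's theorem, for almost every $\eta$ the bad $\mathbf e$ form a null set in $\mathbb R^n$. Its image under the Lipschitz map $\Xi(\eta,\cdot)$ is also null. Since $\xi'$ has a density and is independent of $\eta$, both events have probability zero. \qed

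\section{Levels close to the fermionized regime}
\label{app:strong}

We prove Lemma~\ref{lem:strong}. The energy shift is the familiar one \cite{Volosniev,Deuretzbacher}, but the argument must not rely on a spectral gap.

Put $\Psi_0=\Phi_\alpha\otimes\chi$ and $\nu_j=(\partial_{j+1}-\partial_j)\Phi_\alpha|_{\Gamma_j}$. Let $a(\Theta,\Psi)=q_0(\Theta,\Psi)-E_\alpha\langle\Theta|\Psi\rangle$. For $\Theta$ in the form domain, Green's formula reads
\begin{equation}
a(\Theta,\Psi_0)=-\sum_j\int_{\Gamma_j}\nu_j\,\Theta^\dagger\Pi_j\chi .
\label{eq:green}
\end{equation}
Since $V$ is bounded, $\Phi_\alpha\in H^2(\Delta)$. Define
\begin{equation}
\Psi_1=2\sum_{k=1}^N\partial_k\Phi_\alpha\otimes\sum_{j<k}\Pi_j\chi+\Psi_2,
\end{equation}
where $\Psi_2$ is a spinor in $H_0^1(\Delta)$ to be chosen. The tangential derivatives of $\Phi_\alpha$ vanish on $\Gamma_j$, so $\Psi_1=\nu_j\Pi_j\chi$ there, and $\Psi_1$ lies in the form domain. Set $\Psi_g=\Psi_0+2\Psi_1/g$ and $E_g=E_\alpha-2\mu/g$. The interaction term cancels Eq.~(\ref{eq:green}) and leaves
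\begin{equation}
q_g(\Theta,\Psi_g)-E_g\langle\Theta|\Psi_g\rangle=\frac2g\,f(\Theta)+\frac{4\mu}{g^2}\langle\Theta|\Psi_1\rangle,\qquad
f(\Theta)=a(\Theta,\Psi_1)+\mu\langle\Theta|\Psi_0\rangle .
\label{eq:quasi}
\end{equation}

Use the norms $\|\Theta\|_g^2=q_g[\Theta]+C\|\Theta\|^2$, with $C$ so large that they dominate the $H^1$ norm for all $g\ge0$. On $H^1_0$ they do not depend on $g$. For $\Theta=\Phi_\alpha\otimes\chi'$, Green's formula gives $f(\Theta)=\langle\chi'|(\mu-C_\alpha)|\chi\rangle=0$. Because the determinants have distinct energies, these $\Theta$ form the whole kernel of $a$ on $H_0^1$. Hence the restriction of $f$ to $H^1_0$ lies in the closure of the functionals $a(\cdot,\Psi')$ with $\Psi'\in H_0^1$. Given $\delta>0$, we can thus choose $\Psi_2$ so that $f$ has norm at most $\delta$ on $H_0^1$.

If $\|\Theta_g\|_g\le1$ and $g\to\infty$, the traces of $\Theta_g$ tend to zero. Every weak $H^1$ limit point then lies in the unit ball of $H_0^1$. So the norm of $f$ dual to $\|\cdot\|_g$ has upper limit at most $\delta$, and Eq.~(\ref{eq:quasi}) gives
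\begin{equation}
\limsup_{g\to\infty}\;g\,\big\|(H+C)^{-1/2}(H-E_g)\Psi_g\big\|\le2\delta .
\end{equation}
On the part of the spectrum where $|E-E_g|>\varepsilon/g$, we have $|E-E_g|/\sqrt{E+C}\ge c\,\varepsilon/g$ for large $g$, with $c>0$ independent of $\delta$. The component of $\Psi_g$ in that part therefore has norm at most $2\delta/(c\varepsilon)+o(1)$. Since $\Psi_g\to\Psi_0$ and $\delta$ is arbitrary, the lemma follows. \qed

\end{document}
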